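\documentclass[orivec]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\MF}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HA}{\widehat{\mathcal{A}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\imp}{\rightarrow}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\ground}[1]{\mathcal{G}(#1)}

\begin{document}

\title{A Short Decidability Proof for the Monadic Shallow Linear Fragment with Straight Dismatching Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Teucke and Weidenbach showed that satisfiability of monadic shallow linear clauses with straight dismatching constraints is decidable, by proving a constrained resolution calculus complete and terminating. We give an elementary proof that needs no calculus: once the constraints are expressed by predicates, the non-empty intersections of the predicates of any model form a model again. As applications, we show that the fragment has the finite model property and is NEXPTIME-complete.
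\end{abstract}

\section{Introduction}\label{sec:intro}

Weidenbach~\cite{Weidenbach99} introduced the monadic shallow linear Horn (MSLH) fragment for the analysis of security protocols and decided it by saturation. Its positive literals are of the form $P(x)$ or $P(f(x_1,\ldots,x_n))$ with distinct variables, whereas its negative literals may contain arbitrary terms. The class $\mathcal{H}_1$~\cite{NNS02} from program analysis is essentially the same fragment, and satisfiability is DEXPTIME-complete~\cite{Goubault05}. Teucke and Weidenbach~\cite{TW17,TW20} extended decidability to the fragment MSL(SDC), which also admits non-Horn clauses, disequations between non-unifiable terms, and straight dismatching constraints. They set up ordered resolution with selection on constrained clauses, prove it sound and complete up to redundancy, bound the number of condensed clauses of certain shapes, and obtain termination from six cases for resolution and three for factoring.

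We prove the same theorem by a direct model construction, Section~\ref{sec:decide}. Given a model, we compute with \emph{sets} of its elements. Functions are applied elementwise, and each result is enlarged to the least intersection of predicates containing it. A predicate holds for a set if it holds for all members. If an assignment of sets falsifies a clause, then we can pick one member of each set so that the clause is false in the given model. Indeed, any choice keeps the negative literals false, and each positive literal chooses the values of its own variables. With $p$ predicates this yields a model with at most $2^p$ elements, so exhaustive search decides satisfiability. The constraints are removed beforehand by two schemes of Horn clauses. These two steps are the whole proof, and neither relies on an earlier result.

The closest previous work is by Teucke, Voigt, and Weidenbach~\cite{TVW19}, who obtain the bound $2^p$ for MSLH. They take a quotient of the minimal Herbrand model, and they justify it by the finite saturation result of~\cite{Weidenbach99}. Our construction starts from an arbitrary model and is in general not a quotient. Its ingredients are classical. Elementwise operations on sets, and the role of linearity for them, go back to Gautam's work on complex algebras~\cite{Gautam57}. Enlarging results within a family closed under intersection is the best abstraction of an operation in the sense of Cousot and Cousot~\cite{CC79}. Tree automata that record membership in finitely many sets, and reasoning over non-empty intersections, are familiar from set constraints~\cite{DTT97,CP97}. Our constraint elimination is the usual tree automaton for the non-instances of a linear term~\cite{TATA}; that the constraints add no expressive power is already remarked in~\cite{TW17}. What we contribute is the observation that this abstraction preserves all monadic shallow linear clauses, Horn or not, Lemma~\ref{lem:preserve}.

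Section~\ref{sec:finite} draws two consequences that we have not found in the literature: the finite model property of MSL(SDC), which was left open in~\cite{TW17}, and NEXPTIME-completeness. We close with a brief discussion, Section~\ref{sec:conclusion}.

\section{Clauses, Constraints, and Structures: MSL(SDC)}\label{sec:prelim}

The set $\MF$ of function symbols contains a constant. It is either finite and given with the input, or infinite and effectively enumerable. A term is \emph{linear} if no variable occurs in it twice. It is \emph{shallow} if it is a variable or of the form $f(x_1,\ldots,x_n)$ with $n\geq 0$. It is \emph{straight} if it is linear and each of its subterms has at most one argument that is not a variable.\footnote{Linearity of the whole term is implicit in~\cite{TW17}, where the normalization rules for constraints preserve solutions only for linear patterns. It is the only property of straight terms that we use.}

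We write clauses as $\Gamma\imp\Delta$, where $\Gamma$ lists the negative and $\Delta$ the positive atoms. There are two kinds of \emph{MSL clauses}. In an \emph{equation-free} MSL clause all predicates are monadic, the argument of every atom in $\Delta$ is shallow, and no variable occurs twice in $\Delta$. A \emph{disequation unit} is a clause $s\approx t\imp$ with non-unifiable $s$ and $t$.

A \emph{straight dismatching constraint} $\pi$ has the form $t_1\neq s_1\wedge\ldots\wedge t_k\neq s_k$ with $k\geq0$, where each \emph{pattern} $s_i$ is straight and shares no variable with $t_i$. A grounding substitution $\delta$ \emph{solves} $\pi$ if for no $i$ the term $t_i\delta$ is an instance of $s_i$. An \emph{MSL(SDC) clause set} $N$ is a finite set of pairs $(C;\pi)$ of an MSL clause and such a constraint. It stands for the ground clauses
\[
\ground{N}=\{C\delta\mid (C;\pi)\in N,\ \delta\text{ solves }\pi\},
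\]
and it is \emph{satisfiable} if $\ground{N}$ has a Herbrand model over $\MF$.

Unconstrained clauses are also interpreted in arbitrary first-order \emph{structures} $\A$, which have a non-empty universe, functions $f^\A$, and predicates $P^\A$. The value of a term $t$ under a variable assignment $\alpha$ is written $\alpha(t)$. An assignment \emph{falsifies} $\Gamma\imp\Delta$ if it makes all atoms of $\Gamma$ true and all atoms of $\Delta$ false. A clause \emph{holds} in $\A$ if no assignment falsifies it.

\section{Decidability of MSL(SDC)}\label{sec:decide}

We first construct small models for equation-free MSL clauses without constraints, and then reduce the full fragment to this case.

\begin{definition}[Hull Structure]\label{def:hull}
Let $\A$ be a structure with universe $U$ and $p$ predicates, all monadic. The \emph{hull} $\hull{X}$ of a non-empty set $X\subseteq U$ is the intersection of all $P^\A$ that contain $X$, or $U$ if there is none. The structure $\HA$ has the hulls as its elements, with
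\begin{align*}
f^{\HA}(X_1,\ldots,X_n) &:= \hull{\{f^\A(a_1,\ldots,a_n)\mid a_1\in X_1,\ldots,a_n\in X_n\}},\\
P^{\HA} &:= \{X \text{ a hull}\mid X\subseteq P^\A\}.
\end{align*}
\end{definition}

There are at most $2^p$ hulls, all of them non-empty, and by definition
\begin{equation}\label{eq:hull}
X\subseteq\hull{X},\qquad\qquad X\subseteq P^\A\ \text{ implies }\ \hull{X}\subseteq P^\A.
\end{equation}

\begin{lemma}[Preservation]\label{lem:preserve}
Every equation-free MSL clause that holds in $\A$ also holds in $\HA$.
\end{lemma}

\begin{proof}
Let $\beta$ falsify $\Gamma\imp\Delta$ in $\HA$. Call an assignment $\alpha$ into $\A$ a \emph{choice} if $\alpha(x)\in\beta(x)$ for every variable $x$. We show that some choice falsifies the clause in $\A$.

\emph{Every choice makes all of $\Gamma$ true.} We have $\alpha(t)\in\beta(t)$ for all terms $t$, by induction: if $t=f(t_1,\ldots,t_n)$ and $\alpha(t_i)\in\beta(t_i)$ for all $i$, then $\alpha(t)$ belongs to the set whose hull is $\beta(t)$. For $P(t)\in\Gamma$ this gives $\alpha(t)\in\beta(t)\subseteq P^\A$.

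\emph{Some choice makes all of $\Delta$ false.} Let $P(t)\in\Delta$, so $\beta(t)\not\subseteq P^\A$. If $t$ is a variable $x$, pick $\alpha(x)\in\beta(x)\setminus P^\A$. Otherwise $t=f(x_1,\ldots,x_n)$, and by~\eqref{eq:hull} there are $a_i\in\beta(x_i)$ with $f^\A(a_1,\ldots,a_n)\notin P^\A$; put $\alpha(x_i):=a_i$. No variable occurs twice in $\Delta$, so no variable receives two values. For each remaining variable $x$, take any element of the non-empty set $\beta(x)$.\qed
\end{proof}

For example, the clauses
\[
\begin{array}{c}
\imp P(a);\qquad \imp Q(b);\qquad P(x),Q(y)\imp R(f(x,y));\\[2pt]
R(f(x,x))\imp;\qquad R(f(x,y))\imp Q(x),Q(y)
\end{array}
\]
hold on the set $U$ of ground terms with $P^\A=\{a\}$, $Q^\A=U\setminus\{a\}$, and $R^\A=\{f(s,t)\mid s\neq t\}$. No congruence that respects $R^\A$ identifies two different terms, so no quotient makes this model finite. Its hull structure has the four elements $U,P^\A,Q^\A,R^\A$. There $a$ denotes $P^\A$ and $b$ denotes $Q^\A$, while $f$ maps a pair of hulls to $R^\A$ if they are disjoint and to $Q^\A$ otherwise.

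Next, we express ``is not an instance of $s$'' by a predicate $D_s$. Given $N$, let $\MF_N$ consist of the function symbols in its clauses and constraints and, if these do not exhaust $\MF$, one further symbol $h\in\MF$.

\begin{definition}[Constraint Elimination]\label{def:elim}
Let $N$ be an MSL(SDC) clause set. Take a fresh monadic predicate $D_s$ for every subterm $s$ of a pattern in $N$. The clause set $N^\circ$ results from $N$ by deleting the disequation units, replacing every other clause $(\Gamma\imp\Delta;\ t_1\neq s_1\wedge\ldots\wedge t_k\neq s_k)$ with
\begin{equation}\label{eq:trans}
D_{s_1}(t_1),\ldots,D_{s_k}(t_k),\Gamma\imp\Delta,
\end{equation}
and adding, for every subterm $s=f(r_1,\ldots,r_n)$ of a pattern, the clauses
\begin{align}
&\imp D_s(g(x_1,\ldots,x_m)) &&\text{for all } g\in\MF_N\setminus\{f\},\label{eq:clash}\\
D_{r_i}(x_i)&\imp D_s(f(x_1,\ldots,x_n)) &&\text{for } 1\leq i\leq n.\label{eq:descend}
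\end{align}
\end{definition}

Thus $N^\circ$ is a finite set of equation-free MSL clauses without constraints.

\begin{lemma}[Equisatisfiability]\label{lem:elim}
$N$ is satisfiable if and only if $N^\circ$ holds in some structure.
\end{lemma}

\begin{proof}
Every ground term is an instance of a variable. For a linear term $s=f(r_1,\ldots,r_n)$, a ground term $g(u_1,\ldots,u_m)$ is not an instance of $s$ exactly if
\begin{equation}\label{eq:noninst}
g\neq f,\quad\text{or}\quad g=f\text{ and some $u_i$ is not an instance of $r_i$.}
\end{equation}

Given a Herbrand model of $N$, interpret each $D_s$ by the ground terms that are not instances of $s$. Then \eqref{eq:clash} and \eqref{eq:descend} hold by~\eqref{eq:noninst}. If $\delta$ makes all $D_{s_i}(t_i)$ in~\eqref{eq:trans} true, then it solves the constraint and $(\Gamma\imp\Delta)\delta\in\ground{N}$. So \eqref{eq:trans} holds too.

Conversely, let $N^\circ$ hold in a structure $\A$ over $\MF_N$. Interpret the symbols in $\MF\setminus\MF_N$, if any, by constant functions with a value in the range of $h^\A$. As $h$ occurs in no pattern, \eqref{eq:clash} now holds for all $g\in\MF\setminus\{f\}$. By induction on $s$, using \eqref{eq:clash}--\eqref{eq:noninst}, the atom $D_s(u)$ is true in $\A$ whenever the ground term $u$ is not an instance of $s$. Hence, by~\eqref{eq:trans}, every equation-free clause of $\ground{N}$ holds in $\A$. Consider the Herbrand interpretation that agrees with $\A$ on monadic ground atoms and reads $\approx$ as syntactic identity. It satisfies these clauses. It also satisfies the disequation units, because their two sides are not unifiable.\qed
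\end{proof}

\begin{theorem}[MSL(SDC) Decidability, \cite{TW17}]\label{theo:main}
It is decidable whether an MSL(SDC) clause set is satisfiable.
\end{theorem}

\begin{proof}
Given $N$, compute $N^\circ$ and let $p$ be its number of predicates. By Lemmas~\ref{lem:elim} and~\ref{lem:preserve}, $N$ is satisfiable if and only if $N^\circ$ holds in a structure with at most $2^p$ elements. Up to isomorphism there are finitely many such structures for the symbols of $N^\circ$, and we test them all.\qed
\end{proof}

\section{Finite Models and Complexity}\label{sec:finite}

The results of this section are not needed for Theorem~\ref{theo:main}. For the first we use a theorem of Hobby~\cite{Hobby16}: if two terms are not unifiable, then there is a finite algebra in which they have different values under every assignment.

\begin{corollary}[Finite Model Property]\label{cor:fmp}
If an MSL(SDC) clause set $N$ is satisfiable, then $\ground{N}$ holds in a finite structure where $\approx$ is the identity. If $N$ has no disequation units, then $2^p$ elements suffice, where $p$ is the number of predicates of $N^\circ$.
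\end{corollary}

\begin{proof}
Take a model $\A$ of $N^\circ$ with at most $2^p$ elements. Expanded to $\MF$ as in the proof of Lemma~\ref{lem:elim}, it satisfies the equation-free clauses of $\ground{N}$. For each disequation unit take a finite algebra given by Hobby's theorem, interpreting any missing function symbols arbitrarily. Form the direct product of $\A$ with these algebras, and evaluate the monadic predicates on the $\A$-component. Monadic ground atoms keep their truth values, and the two sides of each disequation unit always differ in the corresponding component.\qed
\end{proof}

For the second result we use that satisfiability of $\exists^*\forall^*$ sentences without function symbols and equality is NEXPTIME-hard~\cite{Lewis80}. By Skolemization and a structure-preserving clause form transformation, the same is true of equation-free clause sets whose only function symbols are constants. We count $\MF_N$, with arities in unary, as part of the input.

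\begin{theorem}[MSL(SDC) Complexity]\label{theo:complexity}
Satisfiability of MSL(SDC) clause sets is NEXPTIME-complete. It is already NEXPTIME-hard without constraints and disequation units.
\end{theorem}

\begin{proof}
The size $\ell$ of $N^\circ$ is polynomial in the input. A structure with at most $2^\ell$ elements has tables of size $2^{O(\ell^2)}$, and each clause has at most $2^{\ell^2}$ assignments. So a small model can be guessed and checked in exponential time.

For hardness, let $M$ be an equation-free clause set whose function symbols form a non-empty set $K$ of constants. We use fresh symbols $E,T,S_c,e,f_P$. In each clause, replace every occurrence of an argument $t$ of a positive atom with a fresh variable $y$, and add $E(e(t,y))$ to the negative atoms. Then write $T(f_P(t_1,\ldots,t_n))$ for $P(t_1,\ldots,t_n)$, for every predicate $P$ of $M$, as in the monadic transformation of~\cite{TW17}. Finally add, for every $c\in K$,
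\[
\imp S_c(c)\qquad\text{and}\qquad S_c(x),S_c(y)\imp E(e(x,y)).
\]
The result $M'$ is a set of MSL clauses, computed in polynomial time.

A model of $M'$ satisfies all $E(e(c,c))$. Giving each $y$ the value of its $t$ shows that the atoms $P(c_1,\ldots,c_n)$ for which $T(f_P(c_1,\ldots,c_n))$ is true form a Herbrand model of $M$. Conversely, let $\I$ be a Herbrand model of $M$. Make exactly the following atoms true: $S_c(c)$ and $E(e(c,c))$ for $c\in K$, and $T(f_P(c_1,\ldots,c_n))$ for $P(c_1,\ldots,c_n)\in\I$. The added clauses hold. Every variable of a translated clause occurs in a negative atom. So a ground instance whose negative atoms are all true maps all variables into $K$, and each $y$ to the value of its $t$. It therefore encodes a ground instance of the original clause, and holds because $\I$ satisfies $M$.\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each of the three restrictions in the name of the fragment has one task in Section~\ref{sec:decide}. Monadic predicates are sets, so they have finitely many intersections. Shallowness means that at most one hull is taken in evaluating a positive atom, so its falsity has a witness in the given model. Linearity makes these witnesses compatible. Straightness has no task beyond linearity, so all results hold for dismatching constraints with arbitrary linear patterns.

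Enumerating structures is not a practical algorithm, and our argument does not show that the calculus of~\cite{TW17} terminates. For approximation refinement, which works with resolution refutations, saturation remains the appropriate procedure. Corollary~\ref{cor:fmp} does show that finite model finding is complete for the fragment. We leave open how large the smallest finite models can be in the presence of disequation units.

\end{document}
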